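\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof that Cocomparability Tolerance Graphs\\ are Bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every bounded tolerance graph is both a tolerance graph and a cocomparability
graph, and Golumbic, Monma, and Trotter conjectured the converse in 1984.
Mertzios and Zaks proved it for graphs that have a tolerance representation with
exactly one unbounded vertex, and under two weaker assumptions on the
representation. We give a short, self-contained proof of their theorem. It needs
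none of these assumptions, and so it establishes the whole conjecture. The idea
is to discard the positions of the unbounded vertices and to retain only one
condition that they impose on the bounded ones. While keeping this condition, we
rearrange the bounded vertices to follow a given transitive orientation of the
complement. The same condition then lets us put all the missing vertices back as
bounded vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{tolerance representation} of a finite simple graph $G=(V,E)$ gives each
vertex $v$ a closed real interval $I_v$ and a number $t_v>0$, so that distinct
vertices $v,w$ are adjacent exactly when $|I_v\cap I_w|\geq\min\{t_v,t_w\}$. In
such a representation $v$ is \emph{bounded} if $t_v\leq |I_v|$, and
\emph{unbounded} otherwise. Graphs with a tolerance representation are
\emph{tolerance graphs}, and those with a representation free of unbounded
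vertices are \emph{bounded tolerance graphs}. These classes go back to Golumbic
and Monma~\cite{GM82}; the monograph~\cite{GT04} describes their theory and
their uses in scheduling.

A \emph{cocomparability graph} is a graph whose non-adjacent pairs are the
comparable pairs of some partial order. Bounded tolerance graphs coincide with
the intersection graphs of parallelograms spanned between two parallel
lines~\cite{BFIL95}. Ordering disjoint parallelograms from left to right shows
that they are cocomparability graphs. The converse statement dates from 1984.

\begin{conjecture}[Golumbic, Monma, and Trotter~\cite{GMT84}]\label{conj}
A tolerance graph that is a cocomparability graph is a bounded tolerance graph.
\end{conjecture}

The conjecture was verified for complements of trees by Andreae, Hennig, and
Parra~\cite{AHP93}, and for complements of bipartite graphs by
Parra~\cite{Parra94}. Felsner~\cite{Fel98} showed that the graphs in question
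are at least intersection graphs of trapezoids. The strongest result that we
know of is due to Mertzios and Zaks~\cite{MZ16}. They proved the conjecture for
graphs having a tolerance representation with exactly one unbounded vertex, and
more generally under any one of three conditions on the unbounded vertices
(\cite[Theorem~3]{MZ16}, in the numbering of the arXiv version). Their proof
removes the unbounded vertices one at a time. It compares a tolerance
representation with a trapezoid representation supplied by Felsner's theorem,
and its main step is a long analysis that isolates a suitable module.

\paragraph{Our contribution.}
We prove Conjecture~\ref{conj} (Theorem~\ref{thm:main}), and with it the theorem
of Mertzios and Zaks under each of their three conditions. The proof is
elementary and relies on no earlier theorem.

We draw the bounded vertices as parallel segments in the plane. About an
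unbounded vertex $u$ we remember only this: any two non-adjacent neighbors of
$u$ determine a quadrant, and every segment that meets this quadrant belongs to
a neighbor of $u$. A drawing with this property is called \emph{admissible}.
Admissibility is strong enough to reinsert all unbounded vertices as bounded
ones, provided that the drawing follows a transitive orientation of the
complement (Theorem~\ref{thm:insert}). It is also flexible enough to survive the
rearrangements that make the drawing follow this orientation
(Theorem~\ref{thm:align}). Since the unbounded vertices have no positions during
these rearrangements, neither their number nor their interaction matters.

Several ingredients come from earlier work. Our segments are the parallelograms
of~\cite{BFIL95}, drawn in the manner of the box representation of trapezoid
graphs~\cite{FMW97}. Describing the neighbors of an unbounded vertex by a
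quadrant is, up to a change of coordinates, the shadow representation of
Giannopoulou and Mertzios~\cite{GiaM16}. The operations in
Theorem~\ref{thm:insert} (shortening non-neighbors, placing a vertex in the
corner of a gap, and lengthening neighbors) adapt Transformations~1--3
of~\cite{MZ16}. Squeezing a module into a tiny region is also used
in~\cite{MZ16}. When there are no unbounded vertices, Theorem~\ref{thm:align} is
the comparability invariance of bounded tolerance orders, proved by Bogart,
Isaak, Laison, and Trenk~\cite{BILT01}, and Lemma~\ref{lem:colors} is in the
spirit of Gallai's analysis of transitive orientations~\cite{Gal67}. What we add
is the notion of admissibility and the two theorems about it.

\paragraph{Organization of the paper.}
Section~\ref{sec:def} introduces segment representations and admissibility.
Section~\ref{sec:agree} treats representations that agree with the orientation,
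Section~\ref{sec:disagree} reduces all others to these, and
Section~\ref{sec:general} combines the two results.
Section~\ref{sec:conclusion} lists some consequences and remaining questions.

\section{Definitions and basic properties}\label{sec:def}

\paragraph{Notation.}
For a vertex set $S$, let $N(S)$ consist of the vertices outside $S$ that have a
neighbor in $S$, let $N[S]=S\cup N(S)$, and write $N(u)$ for $N(\{u\})$. We call
$S$ \emph{connected} if the induced subgraph $G[S]$ is connected. A vertex is
\emph{complete} to $S$ if it is adjacent to every vertex of $S$.

A point $p$ of the plane has coordinates $x(p)$ and $y(p)$, and we put
$t(p)=x(p)-y(p)$. We write $p\leq q$ (resp.\ $p<q$) if this inequality holds in
both coordinates. The closed quadrant to the north-west of $p$ is
\[
K(p)=\{q : x(q)\leq x(p),\ y(q)\geq y(p)\}.
\]
If $q\in K(p)$, then $K(q)\subseteq K(p)$ and $t(q)\leq t(p)$.

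\begin{definition}\label{def:segment}
Assign to every vertex $v$ of a graph a closed segment $S_v$ of slope $1$ and
positive length, with endpoints $v^-<v^+$. Write $v\ll w$ if $v^+\leq w^-$. The
assignment is a \emph{segment representation} of the graph if two distinct
vertices $v,w$ are non-adjacent exactly when $v\ll w$ or $w\ll v$.
\end{definition}

The relation $\ll$ is a strict partial order. Shortening segments cannot destroy
a relation $v\ll w$, and a sufficiently small movement of the endpoints cannot
create one. Hence shortening the segments slightly leaves $\ll$ unchanged.

\begin{definition}\label{def:admissible}
Let $V=B\cup U$ be a partition of the vertices of $G$ with $U$ independent, and
consider a segment representation of $G[B]$. For $w\ll v$ put
\[
c(w,v)=\bigl(x(v^-),\,y(w^+)\bigr)\qquad\text{and}\qquad K(w,v)=K(c(w,v)).
\]
The representation is \emph{admissible} if, for every $u\in U$ and all
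$w,v\in N(u)$ with $w\ll v$, no segment $S_d$ with $d\in B\setminus N(u)$ meets
$K(w,v)$.
\end{definition}

Note that $w^+\leq c(w,v)\leq v^-$, and that $w^+,v^-\in K(w,v)$. If
$w\ll d\ll v$, then $S_d\subseteq K(w,v)$. This gives the following.

\begin{observation}\label{obs:convex}
In an admissible representation, if $u\in U$, $w,v\in N(u)$, and $w\ll d\ll v$,
then $d\in N(u)$.
\end{observation}

Admissibility is preserved by deleting vertices, by translating, and by scaling
with a positive factor. It is also preserved by the reflection
$(x,y)\mapsto(-y,-x)$, which reverses $\ll$, preserves $t$, and maps the
quadrant of each pair to the new quadrant of that pair. We call the reflected
representation the \emph{reverse} representation.

\begin{lemma}\label{lem:translate}
\textup{(a)} Let $B$ and $U$ be the sets of bounded and unbounded vertices in a
tolerance representation of $G$. Then $U$ is independent and $G[B]$ has an
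admissible segment representation.

\textup{(b)} A graph with a segment representation is a bounded tolerance graph.
\end{lemma}

\begin{proof}
An interval $I_v=[a_v,b_v]$ with a tolerance $0<t_v<|I_v|$ corresponds to the
segment with endpoints
\[
v^-=(a_v+t_v,\,a_v),\qquad v^+=(b_v,\,b_v-t_v).
\]
Its points are the pairs $(x,y)$ for which $[y,x]$ is a subinterval of $I_v$ of
length $t_v$. Take two such intervals and let $\tau=\min\{t_v,t_w\}$. Then
$v^+\leq w^-$ means $b_v-a_w\leq\tau$, and $v^+<w^-$ means $b_v-a_w<\tau$. Both
intervals are longer than $\tau$, so
\begin{align}
|I_v\cap I_w|\leq\tau &\iff v^+\leq w^- \ \text{ or }\ w^+\leq v^-,\label{eq:weak}\\
|I_v\cap I_w|<\tau &\iff v^+< w^- \ \text{ or }\ w^+< v^-.\label{eq:strict}
\end{align}

(a) Lengthen all intervals slightly at both ends. This changes neither $G$ nor
$B$, and afterwards $t_v<|I_v|$ for all $v\in B$ and
$|I_v\cap I_w|>\min\{t_v,t_w\}$ for every edge $vw$. By~\eqref{eq:weak}, the
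segments form a segment representation of $G[B]$.

Let $u\in U$. Since $|I_u|<t_u$, a vertex $v\neq u$ is adjacent to $u$ if and
only if $|I_u\cap I_v|\geq t_v$. Thus $U$ is independent, and $v\in B$ is
adjacent to $u$ if and only if $S_v$ meets $K(p)$, where $p=(b_u,a_u)$. If
$w,v\in N(u)$ and $w\ll v$, then $x(v^-)\leq b_u$ and $y(w^+)\geq a_u$. Hence
$K(w,v)\subseteq K(p)$, and the representation is admissible.

(b) Shorten all segments slightly at both ends, so that $v\ll w$ becomes
equivalent to $v^+<w^-$. Translate the representation horizontally until $t$ is
positive on all segments. By~\eqref{eq:strict}, the corresponding intervals and
tolerances form a tolerance representation of the graph, and all its vertices
are bounded.
\end{proof}

\section{Main results}\label{sec:main}

Throughout this section, $G=(V,E)$ is a cocomparability graph and $\prec$ is a
strict partial order on $V$ whose comparable pairs are the non-adjacent pairs of
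$G$. Moreover $V=B\cup U$ is a partition with $U$ independent, so $U$ is a chain
of $\prec$. A segment representation of $G[B]$ \emph{agrees} with $\prec$ if
$\ll$ and $\prec$ coincide on $B$. The words ``by symmetry'' refer to reversing
both the representation and $\prec$.

No vertex lies between two adjacent vertices in $\prec$. This yields part (a)
below, and part (b) follows from (a) with $S=\{z,u\}$.

\begin{observation}\label{obs:side}
\textup{(a)} If $S$ is connected and $m\notin N[S]$, then $m$ precedes all of
$S$ or follows all of $S$ in $\prec$.

\textup{(b)} Let $u,u'\in U$ and $z\in N(u)$. Then $z\prec u'$ implies
$u\prec u'$, and $u'\prec z$ implies $u'\prec u$.
\end{observation}

\subsection{The case where the representation agrees with the order}
\label{sec:agree}

\begin{theorem}\label{thm:insert}
If $G[B]$ has an admissible segment representation that agrees with $\prec$,
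then $G$ has a segment representation in which $\ll$ equals $\prec$.
\end{theorem}

\begin{proof}
Call $(w,u,v)$ a \emph{fork} if $u\in U$, $w,v\in N(u)$, and $w\prec v$. We
shorten the segments of $B$, insert those of $U$, and finally lengthen some
segments of $B$.

\medskip\noindent\emph{Step 1: shortening.}
For $d\in B$, let $\hat d^+$ and $\hat d^-$ be the points on the line through
$S_d$ with
\begin{align*}
y(\hat d^+)&=\min\bigl(\{y(d^+)\}\cup\{y(w^+) : (w,u,v)\text{ is a fork and } d\prec u\}\bigr),\\
x(\hat d^-)&=\max\bigl(\{x(d^-)\}\cup\{x(v^-) : (w,u,v)\text{ is a fork and } u\prec d\}\bigr).
\end{align*}
Suppose that $\hat d^+\neq d^+$, and let the minimum be attained at the fork
$(w,u,v)$. We first show that
\begin{equation}\label{eq:cut}
\hat d^+\in S_d\qquad\text{and}\qquad w^+\leq\hat d^+ .
\end{equation}
By admissibility, every $p\in S_d$ with $y(p)\geq y(w^+)$ satisfies
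$x(p)>x(v^-)\geq x(w^+)$, and hence $w^+\leq p$. The endpoint $d^-$ is not such
a point, since otherwise $w\prec d\prec u$, while $w\in N(u)$. Therefore
$y(d^-)<y(w^+)<y(d^+)$, so $\hat d^+$ is such a point, which
proves~\eqref{eq:cut}. By symmetry, if $\hat e^-\neq e^-$ and the maximum for
$e$ is attained at the fork $(w',u',v')$, then $\hat e^-\leq (v')^-$.

We claim that, for all $d,e\in B$, possibly equal,
\begin{equation}\label{eq:same}
\hat d^+\leq\hat e^-\iff d\prec e .
\end{equation}
If $d\prec e$, then $\hat d^+\leq d^+\leq e^-\leq\hat e^-$. Conversely, suppose
that $\hat d^+\leq\hat e^-$ and $d\not\prec e$. At least one of these two
endpoints has moved, so by symmetry we may assume that $\hat d^+\neq d^+$. Take
the forks as above, and let $z=e$ if $\hat e^-=e^-$ and $z=v'$ otherwise. Then
\[
w^+\leq\hat d^+\leq\hat e^-\leq z^- ,
\]
so $w\prec z$. As $w\in N(u)$, this excludes $z\prec u$. We cannot have
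$u\prec z$ either. For $z=e$ it would give $d\prec u\prec e$, and for $z=v'$ it
would give $d\prec u\prec u'\prec e$ by Observation~\ref{obs:side}(b). Hence
$z\in N(u)$. But $\hat d^+$ lies in both $S_d$ and $K(w,z)$, contrary to
admissibility. This proves~\eqref{eq:same}.

For $d=e$, \eqref{eq:same} says that $\hat d^-<\hat d^+$. Thus the new endpoints
define a segment representation of $G[B]$ that agrees with $\prec$. Shorten it
further: move each $\hat d^+$ down along its segment by $\varepsilon$ times the
number of vertices of $U$ that follow $d$, and move each $\hat d^-$ up by
$\varepsilon$ times the number of vertices of $U$ that precede $d$. For small
$\varepsilon>0$ the order $\ll$ is unchanged. From now on $d^-$ and $d^+$ denote
the resulting endpoints. For $d,e\in B$ and $u\in U$ they satisfy:
\begin{enumerate}
\item[(i)] if $d\prec u\prec e$, then $d^+<e^-$;
\item[(ii)] if $(w,u,v)$ is a fork and $d\prec u$, then $y(d^+)<y(w^+)$;
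\item[(iii)] if $(w,u,v)$ is a fork and $u\prec e$, then $x(v^-)<x(e^-)$.
\end{enumerate}
Property (i) holds because $d^+$ has just been moved. For (ii), every vertex of
$U$ that follows $w$ also follows $u$, by Observation~\ref{obs:side}(b), and
hence follows $d$. So each number in the minimum defining $y(\hat w^+)$ occurs
in the minimum defining $y(\hat d^+)$, and $y(\hat d^+)\leq y(\hat w^+)$. Since
$u$ follows $d$ but not $w$, the last shortening makes this inequality strict.
Property (iii) is symmetric.

\medskip\noindent\emph{Step 2: inserting $U$.}
Let $U=\{u_1\prec\dots\prec u_k\}$ and put
\[
x_i=\min\{x(e^-) : e\in B,\ u_i\prec e\},\qquad
y_i=\max\{y(d^+) : d\in B,\ d\prec u_i\}.
\]
Here $\min\emptyset=C$ and $\max\emptyset=-C$, where $C$ exceeds the absolute
values of all coordinates in use. Both sequences are non-decreasing. For a small
$\delta>0$, give $u_i$ the segment with endpoints
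\[
u_i^-=\bigl(x_i-(k-i+1)\delta,\ y_i+(i-1)\delta\bigr),\qquad
u_i^+=\bigl(x_i-(k-i)\delta,\ y_i+i\delta\bigr).
\]
Then $u_1\ll\dots\ll u_k$. Let $d,e\in B$. If $d\prec u_i$, then
$y(d^+)\leq y_i$, and $x(d^+)<x_i$ by (i); so $d\ll u_i$. Likewise $u_i\prec e$
implies $u_i\ll e$. Thus $\ll$ contains $\prec$ on all of $V$. If $(w,u_i,v)$ is
a fork, then (ii) and (iii) give $y(u_i^-)<y(w^+)$ and $x(v^-)<x(u_i^+)$.
Consequently
\begin{equation}\label{eq:fork}
w\not\ll u\quad\text{and}\quad u\not\ll v\qquad\text{for every fork }(w,u,v).
\end{equation}

\medskip\noindent\emph{Step 3: lengthening.}
A pair that belongs to $\ll$ but not to $\prec$ is an edge of $G$ between $B$
and $U$. By symmetry, consider such a pair $w\ll u$ with $u\in U$ and
$w\in N(u)$. Let $w\prec z$. Then $z\notin N(u)$ by~\eqref{eq:fork}, and neither
$z=u$ nor $z\prec u$ is possible. Hence $u\prec z$, and so $u^+\leq z^-$.

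Now extend $S_w$ upwards as far as the constraint $w^+\leq u^+$ permits. By the
previous paragraph, $\ll$ still contains $\prec$. One coordinate of $w^+$ now
equals that of $u^+$, so $w\ll u$ no longer holds. Lengthening adds no pair to
$\ll$, and in particular it preserves~\eqref{eq:fork}. After finitely many such
extensions, $\ll$ equals $\prec$.
\end{proof}

\subsection{The case where the representation disagrees with the order}
\label{sec:disagree}

Fix an admissible segment representation of $G[B]$. Color a non-adjacent pair of
vertices of $B$ \emph{blue} if $\ll$ and $\prec$ order it in the same way, and
\emph{red} otherwise. This defines a blue graph and a red graph, each with
vertex set $B$. Reversing the representation, while keeping $\prec$, exchanges
the two colors. Our aim is to remove all red pairs.

\begin{lemma}\label{lem:colors}
Suppose that $G$ is connected, that $|B|\geq2$, and that no vertex of $U$ is
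complete to $B$. Then the red graph or the blue graph is disconnected.
\end{lemma}

\begin{proof}
We use the following fact.
\begin{quote}
$(*)$ If $S\subseteq V$ is connected and $m\in B\setminus N[S]$, then all pairs
$\{m,s\}$ with $s\in S\cap B$ have the same color.
\end{quote}
Indeed, $S$ lies on one side of $m$ in $\prec$, by
Observation~\ref{obs:side}(a). Two vertices of $S\cap B$ lie on the same side of
$m$ in $\ll$ if they are adjacent, and also, by Observation~\ref{obs:convex}, if
they have a common neighbor in $S\cap U$. As $U$ is independent, such steps link
all of $S\cap B$. This proves $(*)$.

Assume that both graphs are connected. Then $B$ contains a non-adjacent pair, so
we can choose a maximal connected set $S\subseteq V$ subject to
$S\cap B\neq\emptyset$ and $T=B\setminus N[S]\neq\emptyset$. By maximality,
every vertex of $N(S)$ is complete to $T$.

Suppose that some $z\in N(S)$ is non-adjacent to some $s\in S\cap B$. By $(*)$,
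applied to the connected set $T\cup\{z\}$ and the vertex $s$, all pairs between
$s$ and $T$ have one color. By $(*)$, applied to $S$ and each vertex of $T$, all
pairs between $S\cap B$ and $T$ have this color. The other vertices of
$B\setminus T$ are complete to $T$. So no pair of the second color joins $T$ to
$B\setminus T$, a contradiction.

Therefore every vertex of $N(S)$ is complete to $(S\cap B)\cup T=B\setminus
N(S)$. Then no colored pair leaves the proper subset $B\cap N(S)$ of $B$, so
this subset is empty. Since $G$ is connected, $N(S)$ contains a vertex. That
vertex lies in $U$ and is complete to $B$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:module}
Let $M$ be the vertex set of a component of the red graph.

\textup{(a)} Every $z\in B\setminus M$ is complete to $M$, or lies \emph{left}
of $M$ (that is, $z\ll m$ for all $m\in M$), or lies \emph{right} of $M$ (that
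is, $m\ll z$ for all $m\in M$).

\textup{(b)} If $u\in U$ has a neighbor in $M$ and a neighbor left or right of
$M$, then $u$ is complete to $M$.
\end{lemma}

\begin{proof}
No pair between $M$ and $B\setminus M$ is red, so $\ll$ and $\prec$ coincide on
these pairs.

(a) Consider a red pair in $M$, say $m\ll m'$ and $m'\prec m$. If $z\ll m$, then
$z\ll m'$. If $z\ll m'$, then $z\prec m'\prec m$, and so $z\ll m$. As red pairs
connect $M$, the relation $z\ll m$ holds for all $m\in M$ or for none. The same
is true of $m\ll z$ by symmetry.

(b) By symmetry, let $z\in N(u)$ lie right of $M$. If $u$ is not complete to
$M$, then $M$ contains a red pair $\{w,m\}$ with $w\in N(u)$ and $m\notin N(u)$.
The set $\{w,u,z\}$ is connected, $m$ has no neighbor in it, and $m\prec z$.
Hence $m\prec w$ by Observation~\ref{obs:side}(a). The pair is red, so
$w\ll m\ll z$, which contradicts Observation~\ref{obs:convex}.
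\end{proof}

\begin{lemma}\label{lem:replace}
Let $M$ be the vertex set of a component of the red graph, with $|M|\geq2$. Let
$R_M$ be any segment representation of $G[M]$ that is admissible for the graph
$G[M\cup U]$. Then the segments of $M$ can be replaced by a scaled and
translated copy of $R_M$, so that the result is an admissible segment
representation of $G[B]$ and $\ll$ is unchanged on all pairs not contained in
$M$.
\end{lemma}

\begin{proof}
Segments, endpoints, and quadrants refer to the old representation unless we
call them new. Among the pairs $m\ll m'$ in $M$, choose one that minimizes
$t(c(m,m'))$, and let $p=c(m,m')$. Thus
\[
m^-<m^+\leq p\leq (m')^-<(m')^+ .
\]
Replace the segments of $M$ by a copy of $R_M$ lying within distance
$\varepsilon$ of $p$, where $\varepsilon>0$ is sufficiently small.

If $z$ lies left of $M$, then $z^+<p$, and if $z$ lies right of $M$, then
$p<z^-$. If $z\in B\setminus M$ is complete to $M$, then neither $z^+\leq p$ nor
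$p\leq z^-$ holds, as these would give $z\ll m'$ or $m\ll z$. Each of these
statements remains true for all points near $p$. By Lemma~\ref{lem:module}(a),
the relation $\ll$ between $M$ and $B\setminus M$ is therefore unchanged, and we
have a segment representation of $G[B]$.

To check admissibility, let $u\in U$, let $w,v\in N(u)$ with $w\ll v$ in the new
representation, and let $d\in B\setminus N(u)$. We must show that the new
segment of $d$ misses the new quadrant of $w,v$. If $w,v,d$ are all in $M$, or
all outside $M$, this holds by assumption. In the three remaining cases we use
that a point or segment which misses a closed quadrant has positive distance
from it.

\medskip\noindent\emph{Case 1: $w,v\in M$ and $d\notin M$.}
The corner of the new quadrant is close to $p$, so it suffices to show that
$S_d$ misses $K(p)$. This is clear if $d^+<p$ or $p<d^-$. Let $d$ therefore be
complete to $M$. The vertices $w,v$ are comparable, one way or the other, in the
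old representation; let $c$ be the corner of their old quadrant. Then $S_d$
misses $K(c)$.

Suppose that the constant value of $t$ on $S_d$ is at most $t(c)$. Then the line
through $S_d$ meets $K(c)$, and each of its points $q$ outside $K(c)$ satisfies
$q<c$ or $c<q$. Hence $d^+<c$ or $c<d^-$. Either way $d$ is non-adjacent to $w$
or to $v$, a contradiction. So $t>t(c)\geq t(p)$ on $S_d$, and $S_d$ misses
$K(p)$.

\medskip\noindent\emph{Case 2: exactly one of $w,v$ is in $M$.}
By symmetry, let $w\in M$, so that $v$ lies right of $M$. By
Lemma~\ref{lem:module}(b), $u$ is complete to $M$. In particular $d\notin M$ and
$m\in N(u)$, so $S_d$ misses $K(m,v)$. This suffices, because the corner of the
new quadrant is close to $(x(v^-),y(p))=c(m,v)$.

\medskip\noindent\emph{Case 3: $w,v\notin M$ and $d\in M$.}
The quadrant has not moved, so it suffices to show that $p\notin K(w,v)$.
Suppose otherwise, and let $Z$ be the set of vertices of $M$ whose old segments
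meet $K(w,v)$. By admissibility $Z\subseteq N(u)$, and $m\in Z$ since
$m^+\in K(p)\subseteq K(w,v)$. As $d\in M\setminus N(u)$,
Lemma~\ref{lem:module} shows that both $w$ and $v$ are complete to $M$.

Let $z\in Z$ and $z'\in M$ with $z\ll z'$. Then
$y((z')^-)\geq y(z^+)\geq y(w^+)$. Since $w\not\ll z'$, it follows that
$x((z')^-)<x(w^+)\leq x(v^-)$. Thus $z'\in Z$. By symmetry, $z'\in Z$ also when
$z'\ll z$. Red pairs connect $M$, so $Z=M$, which contradicts $d\notin N(u)$.
\end{proof}

\begin{theorem}\label{thm:align}
If $G[B]$ has an admissible segment representation, then it has one that agrees
with $\prec$.
\end{theorem}

\begin{proof}
We use induction on $|V|$. There is nothing to prove if $|B|\leq1$. A vertex of
$U$ that is complete to $B$ imposes no condition in
Definition~\ref{def:admissible}, so if there is one, we delete it and apply the
induction hypothesis.

Suppose that $G$ is disconnected. By Observation~\ref{obs:side}(a), $\prec$
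orders its components linearly. Apply the induction hypothesis to each
component, and translate the representations obtained so that $p<q$ whenever $p$
is a point of an earlier component and $q$ is a point of a later one. The union
agrees with $\prec$. It is admissible, because a quadrant $K(w,v)$ with $w,v$ in
one component contains no point of another: earlier points lie below it, and
later points lie to its right.

In the remaining case Lemma~\ref{lem:colors} applies. After reversing the
representation if necessary, the red graph is disconnected. Let $M$ be one of
its components with $|M|\geq2$. Since $M\neq B$, the induction hypothesis
applies to $G[M\cup U]$ and gives an admissible representation $R_M$ of $G[M]$
that agrees with $\prec$. Substituting it by Lemma~\ref{lem:replace} removes all
red pairs in $M$ and changes the color of no other pair. We do this for each
such component in turn, after which no red pair is left.
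\end{proof}

\subsection{The general case}\label{sec:general}

\begin{theorem}\label{thm:main}
A graph is a bounded tolerance graph if and only if it is both a tolerance graph
and a cocomparability graph.
\end{theorem}

\begin{proof}
A bounded tolerance graph has a segment representation by
Lemma~\ref{lem:translate}(a) with $U=\emptyset$, and the order $\ll$ shows that
it is a cocomparability graph.

Conversely, let $G$ be a tolerance graph whose non-adjacent pairs are the
comparable pairs of an order $\prec$. Let $B$ and $U$ be the sets of bounded and
unbounded vertices of any tolerance representation of $G$. By
Lemma~\ref{lem:translate}(a), $U$ is independent and $G[B]$ has an admissible
segment representation. By Theorem~\ref{thm:align}, it has one that agrees with
$\prec$. Theorem~\ref{thm:insert} now gives a segment representation of $G$, and
so $G$ is a bounded tolerance graph by Lemma~\ref{lem:translate}(b).
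\end{proof}

Theorem~\ref{thm:main} places no restriction on the representation, so it
contains \cite[Theorem~3]{MZ16} under each of its three conditions. In
particular we recover the main result of that paper.

\begin{corollary}[Mertzios and Zaks~\cite{MZ16}]
A cocomparability graph that has a tolerance representation with exactly one
unbounded vertex is a bounded tolerance graph.
\end{corollary}

\section{Concluding remarks and open problems}\label{sec:conclusion}

The proof shows somewhat more than Conjecture~\ref{conj}: every transitive
orientation of the complement of a tolerance graph is the order $\ll$ of a
segment representation. Since parallelograms are trapezoids, Felsner's
theorem~\cite{Fel98} follows as well. Cocomparability graphs can be recognized
in polynomial time~\cite{Gol04}. As anticipated in~\cite{MZ16}, one can
therefore decide in polynomial time whether a graph that is known to be a
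tolerance graph is a bounded tolerance graph, although recognizing either class
among all graphs is NP-complete~\cite{MSZ11}.

Two questions remain. Mertzios and Zaks reduced Conjecture~\ref{conj} to a
second conjecture, namely that a vertex-minimal tolerance graph which is not a
bounded tolerance graph always has a representation with a single unbounded
vertex. Our argument bypasses this statement and does not decide it, though
Theorem~\ref{thm:main} shows that these graphs are exactly the vertex-minimal
tolerance graphs that are not cocomparability graphs. Also, our construction
nests small parameters inside one another, and we have not estimated the size of
the resulting coordinates. It would be useful to know how fast a bounded
representation can be computed from a given tolerance representation.

{\small
\begin{thebibliography}{99}

\bibitem{AHP93}
T.~Andreae, U.~Hennig, and A.~Parra.
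On a problem concerning tolerance graphs.
\emph{Discrete Applied Mathematics}, 46:73--78, 1993.

\bibitem{BFIL95}
K.~P. Bogart, P.~C. Fishburn, G.~Isaak, and L.~Langley.
Proper and unit tolerance graphs.
\emph{Discrete Applied Mathematics}, 60:99--117, 1995.

\bibitem{BILT01}
K.~P. Bogart, G.~Isaak, J.~D. Laison, and A.~N. Trenk.
Comparability invariance results for tolerance orders.
\emph{Order}, 18:281--294, 2001.

\bibitem{Fel98}
S.~Felsner.
Tolerance graphs and orders.
\emph{Journal of Graph Theory}, 28:129--140, 1998.

\bibitem{FMW97}
S.~Felsner, R.~M\"uller, and L.~Wernisch.
Trapezoid graphs and generalizations, geometry and algorithms.
\emph{Discrete Applied Mathematics}, 74:13--32, 1997.

\bibitem{Gal67}
T.~Gallai.
Transitiv orientierbare Graphen.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 18:25--66, 1967.

\bibitem{GiaM16}
A.~C. Giannopoulou and G.~B. Mertzios.
New geometric representations and domination problems on tolerance and
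multitolerance graphs. arXiv:1412.1543, 2014.

\bibitem{Gol04}
M.~C. Golumbic.
\emph{Algorithmic Graph Theory and Perfect Graphs}.
Second edition, Elsevier, 2004.

\bibitem{GM82}
M.~C. Golumbic and C.~L. Monma.
A generalization of interval graphs with tolerances.
\emph{Congressus Numerantium}, 35:321--331, 1982.

\bibitem{GMT84}
M.~C. Golumbic, C.~L. Monma, and W.~T. Trotter.
Tolerance graphs.
\emph{Discrete Applied Mathematics}, 9:157--170, 1984.

\bibitem{GT04}
M.~C. Golumbic and A.~N. Trenk.
\emph{Tolerance Graphs}.
Cambridge University Press, 2004.

\bibitem{MSZ11}
G.~B. Mertzios, I.~Sau, and S.~Zaks.
The recognition of tolerance and bounded tolerance graphs.
\emph{SIAM Journal on Computing}, 40:1234--1257, 2011.

\bibitem{MZ16}
G.~B. Mertzios and S.~Zaks.
On the intersection of tolerance and cocomparability graphs.
\emph{Discrete Applied Mathematics}, 199:46--88, 2016. arXiv:1207.0552.

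\bibitem{Parra94}
A.~Parra.
Eine Klasse von Graphen, in der jeder Toleranzgraph ein beschr\"ankter
Toleranzgraph ist.
\emph{Abhandlungen aus dem Mathematischen Seminar der Universit\"at Hamburg},
64:125--129, 1994.

\end{thebibliography}
}

\end{document}
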